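# Free transport for convex potentials by Hamiltonian dynamics and averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dabrowski, Guionnet and Shlyakhtenko proved that free Gibbs laws with h-convex potentials can be transported to one another, and hence generate free group factors. We give a short proof that uses only ordinary differential equations in Banach spaces and elementary facts about free products. It covers the amalgamated version of the theorem and needs three derivatives of the potential instead of six.

## 1. Introduction

Fix tracial von Neumann algebras $D\subset B$. The main case is $B=D=\mathbb C$. A self-adjoint $n$-tuple $X$ commuting with $D$ has a *free Gibbs law* with potential $V$ if its conjugate variables are the cyclic derivatives $\mathscr D_iV(X)$. The terms *h-convex*, $C^k_c$ and *approximable* refer to the setting of [DGS], which is recalled in §4.

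**Theorem A.** *Let $c>0$ and $0<r<R$. Let $V_0,V_1$ be self-adjoint, $(c,R)$ h-convex potentials of class $C^3_c$ on the ball of radius $R$, and put $V_\alpha=(1-\alpha)V_0+\alpha V_1$. Assume that for each $\alpha\in[0,1]$ there is an approximable tuple $X^\alpha$ of norm at most $r$ with conjugate variables $\mathscr DV_\alpha(X^\alpha)$. Then, for all $\alpha,\beta\in[0,1]$:*

1. *There is a Lipschitz non-commutative function $F_{\beta\alpha}$ that pushes the law of $X^\alpha$ to the law of $X^\beta$. Its inverse is $F_{\alpha\beta}$.*
2. *There is a trace-preserving isomorphism $W^*(B,X^\alpha)\cong W^*(B,X^\beta)$ fixing $B$. If $V_1=c\sum X_i^2$, these algebras are isomorphic to $B*_D(D\bar\otimes L(\mathbb F_n))$, which is $L(\mathbb F_n)$ when $B=\mathbb C$.*
3. *If $B=\mathbb C$, the isomorphism maps $C^*(X^\alpha)$ onto $C^*(X^\beta)$.*

**Previous results.** Guionnet and Shlyakhtenko [GS2] constructed free transport for small analytic perturbations of the quadratic potential.

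The main theorem of Dabrowski, Guionnet and Shlyakhtenko [DGS, Theorem 1] treats $B=\mathbb C$, $V_1=c\sum X_i^2$, $r=R/4$ and $V_0\in C^6_c$. It gives transport maps for small $\alpha$ and the isomorphisms in part 2. Their Section 4 gives the amalgamated version, assuming in addition that $L^2(B)$ has a two-sided $D$-basis or is extremal over a $\mathrm{II}_1$ factor $D$. The proof develops free stochastic calculus on function spaces built from Haagerup tensor products, solves a Poisson equation, and follows conjugate variables through a change of variables.

Jekel, Li and Shlyakhtenko [JLS] and Jekel, Nikitopoulos and Parraud [JNP] use the same construction in other function spaces, for scalar potentials near the quadratic one. Jekel [J] uses matrix models and the heat flow, for scalar potentials with global upper and lower Hessian bounds. To our knowledge, [DGS] contains the only previous proof under its own hypotheses.

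**What is new.** The main contribution is the proof in §3. It uses no stochastic calculus, Poisson equation, change-of-variables formula or random matrices, and it invokes no lemma of [DGS]. It also lowers $C^6$ to $C^3$, removes the condition on $D\subset B$, and gives part 3.

**The idea.** Give a Gibbs tuple a free semicircular momentum and let it move for a short time under Newton's equation. This step preserves the law, is reversible, and contracts positions. Run it forward with $V_\alpha$ and then backward with $V_\beta$. The result has exactly the Gibbs law of $V_\beta$, but it depends on the momenta. If we move from $\alpha$ to $\beta$ in many small increments, with fresh momenta each time, the free law of large numbers removes that dependence.

Several ingredients are borrowed.

- Interpolating the potential and integrating a vector field is the scheme of [DGS].
- The step is a free version of Hamiltonian Monte Carlo [DKPR]. Its classical contractivity is proved in [MS].
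- Lemma 2 is a non-analytic relative of Voiculescu's exponentiation of trace-preserving vector fields [V3].
- Lemma 3 is coupling from the past [PW], and parallels the use of free diffusions in [GS1].

## 2. Setting

### Laws and noise

An *algebra* is a von Neumann algebra $M\supset B$ with a faithful normal tracial state $\tau$ extending that of $B$. Subalgebras contain $B$, and embeddings preserve $\tau$ and fix $B$. We write $E_L$ for the trace-preserving conditional expectation onto $L$.

Let $\mathcal X(M)$ be the real Banach space of self-adjoint $n$-tuples in $D'\cap M$. Put
$$\|x\|=\max_i\|x_i\|,\qquad |x|=\Big(\sum_i\|x_i\|^2\Big)^{1/2},\qquad \langle x,y\rangle=\sum_i\tau(x_iy_i),\qquad \|x\|_2=\langle x,x\rangle^{1/2}.$$

Monomials and polynomials have coefficients in $B$. The *law* of a family $x$ is the functional $\phi\mapsto\tau(\phi(x))$ on polynomials. We write $x\sim y$ for equality of laws. In that case $x\mapsto y$ extends to an isomorphism $W^*(B,x)\to W^*(B,y)$.

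A tuple $\xi$ in $W^*(B,X)$ is *conjugate* to $X$ [V1, DGS] if, for every monomial $m$ in $X$,
$$\tau(\xi_i\,m)=\sum_{m=aX_ib}\tau\big(E_D(a)E_D(b)\big).\tag{1}$$
The sum runs over the occurrences of $X_i$ in $m$.

A countable standard free semicircular family $P$ is *noise over* an algebra $L$ if $W^*(L,P)=L*_D(D\bar\otimes W^*(P))$. Its entries commute with $D$ and have norm $2$. Noise can be adjoined to any $L$, uniquely up to isomorphism. We use three standard facts.

**(N1) Associativity.** Noise over $L$ is noise over every subalgebra of $L$. If $P\sqcup P'$ is noise over $L$, then $P'$ is noise over $W^*(L,P)$. Disjoint subfamilies $P^j$ generate algebras $W^*(L,P^j)$ that are free over $L$.

**(N2) Wick formula** [Sp, Sh]. For $a_j\in L$, the element $E_L(a_0P_{i_1}a_1\cdots P_{i_k}a_k)$ is a sum over the non-crossing pairings of the $P$-letters. The term of a pairing is obtained by replacing, from the inside out, each paired $P_iaP_j$ by $\delta_{ij}E_D(a)$.

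Two consequences will be used. First, grouping pairings by the partner of the first letter shows that (1) holds with $P$ in place of both $\xi$ and $X$, for monomials with coefficients in $L$. Second, for $x\in\mathcal X(L)$, the map $E_L$ sends $C^*(B,x,P)$ into $C^*(B,x)$ and $W^*(B,x,P)$ into $W^*(B,x)$.

**(N3) Free sums** [V2, Ju]. If $M_1,\dots,M_k$ are free over $L$, and $g_j\in M_j$ satisfy $E_Lg_j=0$, then
$$\Big\|\sum g_j\Big\|\le2\Big(\sum\|g_j\|^2\Big)^{1/2}.$$
To see this, work in $L^2$ of the free product. Let $\pi_j$ project onto the reduced words that start in $M_j\ominus L$. These projections are mutually orthogonal, and $g_j=g_j\pi_j+\pi_jg_j(1-\pi_j)$. Each of the two resulting sums has norm at most $(\sum\|g_j\|^2)^{1/2}$.

### The statement we prove

Let $\mathscr C$ be a class of algebras closed under isomorphism, passing to subalgebras, and adjoining noise. The class of all algebras is an example. All algebras in the rest of §2 and in §3 belong to $\mathscr C$.

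Write $M[\varepsilon]=\{a+\varepsilon b:a,b\in M\}$, where $\varepsilon$ is central and $\varepsilon^2=0$. Give it the weak\* topology of $M\oplus M$.

An *h-convex field* is a family of $C^1$ maps
$$f:\{x\in\mathcal X(M):\|x\|<R\}\to\mathcal X(M),\qquad M\in\mathscr C,$$
that commutes with embeddings and has the following properties.

- **(F1)** $f$ and $df$ are bounded and $df$ is Lipschitz, uniformly in $M$.
- **(F2)** $df(x)$ is symmetric for $\langle\cdot,\cdot\rangle$, and $|e^{-s\,df(x)}u|\le e^{-cs}|u|$ for $s\ge0$.
- **(F3)** The entries of $f(x)+\varepsilon\,df(x)u$ lie in the weak\*-closed subalgebra of $M[\varepsilon]$ generated by $B$ and the entries of $x+\varepsilon u$.

Property (F3) holds for polynomials, because $\phi(x+\varepsilon u)=\phi(x)+\varepsilon\,d\phi(x)u$. It passes to pointwise limits of $(f,df)$. We check in §4 that $\mathscr DV_0$ and $\mathscr DV_1$ are h-convex fields.

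Let $f_0,f_1$ be h-convex fields, put $f_\alpha=(1-\alpha)f_0+\alpha f_1$, and fix $r<R$. Call $X\in\mathcal X(M)$ *$\alpha$-Gibbs* if $\|X\|\le r$ and $f_\alpha(X)$ is conjugate to $X$. This property depends only on the law of $X$.

**Theorem B.** *Assume that an $\alpha$-Gibbs tuple exists for every $\alpha\in[0,1]$. Then all $\alpha$-Gibbs tuples have the same law. There are Lipschitz maps $F_{\beta\alpha}$, defined within a fixed norm distance of the $\alpha$-Gibbs tuples and commuting with embeddings, such that for every $\alpha$-Gibbs $X$,*
$$F_{\beta\alpha}(X)\text{ is }\beta\text{-Gibbs},\qquad F_{\alpha\beta}(F_{\beta\alpha}(X))=X,\qquad W^*(B,F_{\beta\alpha}(X))=W^*(B,X).$$
*If $f_0(x)$ and $f_1(x)$ always have entries in $C^*(B,x)$, then also $C^*(B,F_{\beta\alpha}(X))=C^*(B,X)$.*

## 3. Proof of Theorem B

Constants $C$ and $O(\cdot)$ depend only on $n,c,r,R$ and the bounds in (F1).

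### 3.1. A contracting step

Let $U=\{x:\|x\|\le(r+R)/2\}$. For $x\in U$, $\|p\|\le3$ and $\alpha\in[0,1]$, consider Newton's equation in $\mathcal X(M)$:
$$\ddot x(t)=-f_\alpha(x(t)),\qquad x(0)=x,\quad\dot x(0)=p.$$
For all small $h>0$, it has a unique solution on $[0,h]$, and $\|\dot x(h)-p\|\le1$. Define
$$T_\alpha(x,p)=(x(h),-\dot x(h)),\qquad K_\alpha(x,p)=x(h).$$
By (F1) and the usual dependence of an ODE on its data, $T$ and its first derivative are bounded and Lipschitz in $(\alpha,x,p)$. The map $T_\alpha$ commutes with embeddings, so $T_\alpha(x,p)$ lies in $W^*(B,x,p)$. Reversing time shows that
$$T_\alpha(x,p)=(x',p')\quad\Longrightarrow\quad K_\alpha(x',p')=x,\tag{2}$$
whenever $x'\in U$ and $\|p'\|\le3$.

**Lemma 1.** *For small $h$, the operator $\partial_xK_\alpha(x,p)$ has norm at most $q:=1-ch^2/4$, both for $|\cdot|$ and for $\|\cdot\|_2$.*

*Proof.* Expand the exponential in (F2) and take a convex combination. In the operator norm given by $|\cdot|$, for $0\le s\le1$,
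$$\|df_\alpha(x)\|\le C,\qquad\|1-s\,df_\alpha(x)\|\le1-cs+Cs^2.\tag{3}$$
The same bounds hold for $\|\cdot\|_2$, because these operators are symmetric. Indeed, if $S$ is symmetric and $\|u\|_2=1$, then $\|Su\|_2^2\le\|S^2u\|_2$. Iterating gives $\|Su\|_2\le|S^{2^k}u|^{1/2^k}$, whose upper limit is at most the $|\cdot|$-norm of $S$.

The derivative $J(t)=\partial x(t)/\partial x$ satisfies
$$J(t)=1-\int_0^t(t-s)\,df_\alpha(x(s))J(s)\,ds.$$
In either norm, Gronwall's inequality gives $J(s)=1+O(s^2)$. Hence
$$J(h)=\int_0^h\frac{2(h-s)}{h^2}\Big(1-\frac{h^2}2df_\alpha(x(s))\Big)ds+O(h^4).$$
The weight has integral $1$, so (3) gives $\|J(h)\|\le1-ch^2/2+O(h^4)$. ∎

Fix such an $h$. Since $U$ is convex, for $x,y\in U$ we have
$$|K_\alpha(x,p)-K_\beta(y,p)|\le q|x-y|+C|\alpha-\beta|,\qquad\|K_\alpha(x,p)-K_\alpha(y,p)\|_2\le q\|x-y\|_2.\tag{4}$$

### 3.2. The step preserves the law

**Lemma 2.** *If $X$ is $\alpha$-Gibbs and the $n$-tuple $P$ is noise over $N=W^*(B,X)$, then $T_\alpha(X,P)\sim(X,P)$.*

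*Proof.* Put $\xi=f_\alpha(X)$ and $M=W^*(N,P)$.

First, (1) remains true for monomials $m$ in $X$ and $P$. To check this, write $\tau(\xi_im)=\tau(\xi_iE_Nm)$ and expand by (N2). Each term is a monomial in those $X$-letters that no pair encloses, so (1) applies to it. The pairings that do not enclose a given occurrence $m=aX_ib$ are exactly the unions of a pairing of $a$ and a pairing of $b$. Summed over them, this occurrence contributes $\tau(E_D(a)E_D(b))$, as claimed.

Let $G\subset M[\varepsilon]$ be the weak\*-closed subalgebra generated by $B$ and the entries of $X+\varepsilon P$ and $P-\varepsilon\xi$. We claim that
$$a+\varepsilon b\in G\quad\Longrightarrow\quad\tau(b)=0.\tag{5}$$
By weak\* continuity it suffices to consider $m(X+\varepsilon P,P-\varepsilon\xi)$ for a monomial $m$. Its $\varepsilon$-coefficient has trace
$$\sum_i\sum_{m=aX_ib}\tau(P_i\,ba)-\sum_i\sum_{m=aP_ib}\tau(\xi_i\,ba).$$
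Apply (1) for $P$ to the first sum and (1) for $X$ to the second. Both become $\sum\tau(E_D(m')E_D(m''))$. Here we sum over $i$ and over all choices of one occurrence of $X_i$ and one of $P_i$, and $m',m''$ are the two arcs into which these letters cut the cyclic word $m$. This proves (5).

Now let $z(t)=(x(t),\dot x(t))$ be the trajectory starting at $(X,P)$. It solves $\dot z=H(z)$, where $H(x,p)=(p,-f_\alpha(x))$. So $(z,\dot z)$ is an integral curve of the locally Lipschitz vector field
$$(z,u)\mapsto(H(z),dH(z)u).$$
Consider the norm-closed real subspace of pairs $(z,u)$ such that $z+\varepsilon u$ has entries in $G$. By (F3), at points of this subspace the vector field takes values in it. Our curve starts in the subspace, so it stays there.

For any polynomial $\phi$ it follows that
$$\phi(z(t))+\varepsilon\frac d{dt}\phi(z(t))=\phi\big(z(t)+\varepsilon\dot z(t)\big)\in G.$$
By (5), $\tau(\phi(z(t)))$ is constant. Thus $T_\alpha(X,P)\sim(X,-P)\sim(X,P)$. ∎

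### 3.3. Running the steps from the past

From now on $\mathbf P=(P_1,P_2,\dots)$ denotes a sequence of $n$-tuples.

**Lemma 3.** *If $\mathbf P$ is noise over $B$, there are $\alpha$-Gibbs tuples $y_0,y_1,\dots$ in $L=W^*(B,\mathbf P)$ with $y_{k-1}=K_\alpha(y_k,P_k)$ for all $k\ge1$. Moreover, all $\alpha$-Gibbs tuples have the same law.*

*Proof.* Let $Z$ be any $\alpha$-Gibbs tuple. The pair $(L,\mathbf P)$ is unique up to isomorphism, so we may take $\mathbf P$ to be noise over $W^*(B,Z)$. Write $K^{(k)}=K_\alpha(\cdot,P_k)$ and define
$$y_k=\lim_{\ell\to\infty}K^{(k+1)}\circ\dots\circ K^{(\ell)}(Z).$$
By Lemma 2 and (N1), every term has the law of $Z$, and so lies in $U$. By (4), consecutive terms differ by $O(q^{\ell-k})$. Hence the limit exists in norm, has the law of $Z$, and satisfies the recursion.

Since $K^{(k)}(E_Ly_k)$ lies in $L$, the second bound in (4) gives
$$\|y_{k-1}-E_Ly_{k-1}\|_2\le\|K^{(k)}(y_k)-K^{(k)}(E_Ly_k)\|_2\le q\|y_k-E_Ly_k\|_2.$$
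These distances are bounded in $k$, so they all vanish. Thus $y_k$ lies in $L$.

By (4), the recursion has at most one solution in $U$. So $y_0\in\mathcal X(L)$, whose law is that of $Z$, does not depend on $Z$. ∎

### 3.4. Transport with noise

Fix a sequence $\mathbf P$ in $\mathcal X(M)$ with $\|P_k\|\le2$. Given $(\alpha,x)$, define its orbit by
$$x_0=x,\qquad(x_k,Q_k)=T_\alpha(x_{k-1},P_k).$$
Call $(\alpha,x)$ *confined* if every $x_k$ lies in $U$. In that case $\|Q_k\|\le3$, and we put
$$A_k=\partial_xK_\alpha(x_k,Q_k),\qquad a_k=\partial_\alpha K_\alpha(x_k,Q_k),\qquad w_\alpha(x,\mathbf P)=\sum_{k\ge1}A_1\cdots A_{k-1}a_k.\tag{6}$$
The series converges geometrically by Lemma 1.

**Lemma 4.** *The map $(\alpha,x)\mapsto w_\alpha(x,\mathbf P)$ is bounded and Lipschitz on the set of confined pairs, with uniform constants. Moreover, there is a constant $\delta>0$ such that the following hold whenever $X$ is $\alpha$-Gibbs and $\mathbf P$ is noise over $W^*(B,X)$.*

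*(a) Every $(\beta,x)$ with $|\beta-\alpha|\le\delta$ and $|x-X|\le\delta$ is confined.*

*(b) For every $\beta$ there is a $\beta$-Gibbs tuple $Y$ in $W^*(B,X,\mathbf P)$ with*
$$Y=X+(\beta-\alpha)\,w_\alpha(X,\mathbf P)+O(|\beta-\alpha|^2).$$

*Proof.* Take two pairs $(\alpha,x)$ and $(\alpha',x')$, and let $\Delta=|\alpha-\alpha'|+|x-x'|$. If both orbits lie in $U$ up to time $k-1$, then (4) gives
$$|x_k-x_k'|\le C\Delta,\tag{7}$$
with $C$ independent of $k$. For two confined pairs, the corresponding $Q_k$, $A_k$ and $a_k$ therefore differ by $O(\Delta)$. Changing one factor at a time, the $k$-th terms of (6) differ by $O(kq^k\Delta)$. Summing proves the Lipschitz bound.

(a) By Lemma 2 and (N1), the orbit of $(\alpha,X)$ consists of $\alpha$-Gibbs tuples, which have norm at most $r$. For small $\delta$, (7) and induction keep the nearby orbit in $U$.

(b) Let $(x_k,Q_k)$ be the orbit of $(\alpha,X)$. We claim that for every $k$,
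$$(x_k,Q_1,\dots,Q_k,P_{k+1},P_{k+2},\dots)\sim(X,P_1,P_2,\dots).$$
Suppose this holds for $k-1$. Lemma 2 gives $(x_k,Q_k)\sim(x_{k-1},P_k)$. By the induction hypothesis and (N1), the remaining entries are noise over $W^*(B,x_{k-1},P_k)$, which contains both pairs. Exchanging one pair for the other therefore preserves the joint law. This proves the claim.

In particular $(Q_1,Q_2,\dots)$ is noise over $B$. Let $y_k$ be the $\beta$-Gibbs tuples that Lemma 3 associates with this noise. Using (2), we have
$$x_{k-1}=K_\alpha(x_k,Q_k),\qquad y_{k-1}=K_\beta(y_k,Q_k).$$
Put $e_k=y_k-x_k$ and $\eta=\beta-\alpha$. The $e_k$ are bounded, and $|e_{k-1}|\le q|e_k|+C|\eta|$ by (4). Hence $\sup_k|e_k|=O(|\eta|)$. Taylor's formula now gives, uniformly in $k$,
$$e_{k-1}=A_ke_k+\eta a_k+O(\eta^2).$$
Iterating, and using $\|A_k\|\le q$, we get $e_0=\eta\,w_\alpha(X,\mathbf P)+O(\eta^2)$. Take $Y=y_0$. ∎

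### 3.5. Averaging out the noise

Let $x\in\mathcal X(N)$ and let $\mathbf P$ be noise over $N$. If $(t,x)$ is confined, define
$$v_t(x)=E_N\,w_t(x,\mathbf P).$$
By (N2), $v_t(x)$ lies in $W^*(B,x)$. So neither $v$ nor its domain depends on the choice of $N$ or $\mathbf P$, and $v$ commutes with embeddings. By Lemma 4, $v$ is bounded and Lipschitz in $(t,x)$ on its domain.

Let $X$ be $\alpha$-Gibbs and $N=W^*(B,X)$. By Lemma 4(a) and Picard's theorem, the equation
$$\dot F_t=v_t(F_t),\qquad F_\alpha=X\tag{8}$$
has a solution in $\mathcal X(N)$ for $t\in[0,1]$ with $|t-\alpha|\le\delta_0$. The constant $\delta_0>0$ does not depend on $\alpha$ or $X$.

**Lemma 5.** *For each $\beta$ in this interval, $F_\beta$ is $\beta$-Gibbs.*

*Proof.* Fix $\ell\ge1$, and put $\eta=(\beta-\alpha)/\ell$ and $t_j=\alpha+j\eta$. Adjoin to $N$ noise consisting of $\ell$ sequences $\mathbf P^0,\dots,\mathbf P^{\ell-1}$.

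Start from $Y_0=X$. By Lemma 4(b) and (N1), we obtain $t_j$-Gibbs tuples $Y_j$ in $W^*(N,\mathbf P^0,\dots,\mathbf P^{j-1})$ with
$$Y_{j+1}=Y_j+\eta\,w_{t_j}(Y_j,\mathbf P^j)+O(\eta^2).$$
On the other hand, (8) gives
$$F_{t_{j+1}}=F_{t_j}+\eta\,v_{t_j}(F_{t_j})+O(\eta^2).$$

Put $g_j=w_{t_j}(F_{t_j},\mathbf P^j)-v_{t_j}(F_{t_j})$. These tuples are uniformly bounded and satisfy $E_Ng_j=0$. They lie in the algebras $W^*(N,\mathbf P^j)$, which are free over $N$. By (N3), $|\sum_{j<k}g_j|\le C\sqrt\ell$ for all $k\le\ell$.

Subtract the two recursions, sum over $j<k$, and use the Lipschitz bound on $w$. This gives
$$|Y_k-F_{t_k}|\le\frac C\ell\sum_{j<k}|Y_j-F_{t_j}|+\frac C{\sqrt\ell}.$$
The discrete Gronwall inequality yields $|Y_\ell-F_\beta|\le C/\sqrt\ell$. For every $\ell$, the tuple $Y_\ell$ has the unique $\beta$-Gibbs law. Letting $\ell\to\infty$ shows that $F_\beta$ has this law too. ∎

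*End of the proof of Theorem B.* By Lemma 5 we can restart (8) from $F_\beta$, with the same $\delta_0$. So the solution extends to all of $[0,1]$, stays in $W^*(B,X)$, and is $t$-Gibbs at each time $t$.

Let $F_{\beta\alpha}$ be the flow of $v$ from time $\alpha$ to time $\beta$. Gronwall's inequality gives uniqueness of solutions and Lipschitz dependence on the initial value. A solution starting close enough to $X$ therefore stays within $\delta$ of $F_t$, where $v$ is defined by Lemma 4(a). Thus $F_{\beta\alpha}$ is defined on a neighbourhood of fixed size.

By uniqueness, $X=F_{\alpha\beta}(F_{\beta\alpha}(X))$, and the right side lies in $W^*(B,F_{\beta\alpha}(X))$. So the two von Neumann algebras are equal.

Finally, suppose $f_0(x)$ and $f_1(x)$ always lie in $C^*(B,x)$. Picard iteration puts $T_\alpha(x,p)$ in $C^*(B,x,p)$. Taking difference quotients puts $\partial_\alpha K_\alpha(x,p)$ and $\partial_xK_\alpha(x,p)u$ in $C^*(B,x,p,u)$. Hence $w_t(x,\mathbf P)$ lies in $C^*(B,x,\mathbf P)$, and $v_t(x)$ lies in $C^*(B,x)$ by (N2). So the solution of (8) stays in $C^*(B,X)$. Reversing time gives equality of the $C^*$-algebras. ∎

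## 4. Proof of Theorem A

It remains to match the definitions of [DGS] with (F1)–(F3).

**The domain.** The authors of [DGS] work in an ambient algebra that is isomorphic to itself with noise adjoined. They evaluate potentials on *approximable* tuples, their class *UltraApp*. These are the limits in law of analytic functions of semicircular variables over $D$. Let $\mathscr C$ consist of the algebras that embed in some $W^*(B,Z,P)$, where $Z$ is an approximable tuple in the ambient algebra and $P$ is noise over $W^*(B,Z)$. This class has the closure properties required in §2.

For $B=\mathbb C$, approximable means Connes-embeddable, and every tuple in such an algebra is approximable. Indeed, $(Z,P)$ is approximable, and Kaplansky's density theorem reduces the general tuple to polynomials in $(Z,P)$.

In the amalgamated case, [DGS] use this stability of the domain implicitly, when they evaluate the potential and its Hessian along diffusions started at $Z$. We read the hypotheses in the same way, as holding on the ball of $\mathcal X(M)$ for $M\in\mathscr C$.

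**The potentials.** A power series in [DGS] is a norm-summable series of terms $b_0X_{i_1}b_1\cdots X_{i_k}b_k$ with coefficients in a cyclic extended Haagerup tensor product. Such a coefficient is represented by bounded, possibly infinite, matrices $b_j$ over $B$, with $b_0$ a row and $b_k$ a column. The $X_i$ act diagonally. For $B=\mathbb C$ these are ordinary non-commutative power series.

The space $C^k_c$ is a completion of these series. Its norm bounds, uniformly on the ball, the extended Haagerup norms of all cyclic rotations of the free difference quotients of order at most $k$.

The potential $V$ is *$(c,R)$ h-convex* if, on the ball of radius $R$, its Hessian $\mathcal H=(\partial_i\mathscr D_jV(x))$ satisfies $\|e^{-s\mathcal H}\|\le e^{-cs}$ on $n$-tuples from each cyclic tensor power of the ambient algebra. We need only the first power, where the norm on tuples is $|\cdot|$.

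**Verification of (F1)–(F3).** Let $V$ be $V_0$ or $V_1$, and put $f=\mathscr DV$.

*(F1).* For a power series, each entry of $d^kf(x)[u^1,\dots,u^k]$ is a finite sum of cyclic rotations of difference quotients of $V$ of order $k+1$. In each term, $1$ and entries of the $u^j$ are inserted between the tensor legs. Submultiplicativity of the operator norm gives $\|d^kf(x)\|\le C\|V\|_{C^{k+1}_c}$. So for $V\in C^3_c$, the map $f$ is a limit of power series, uniformly together with its first two derivatives. This gives (F1) and shows that $f$ commutes with embeddings.

*(F2).* The cyclic gradient $f$ is the gradient, for $\langle\cdot,\cdot\rangle$, of the real function $\tau\circ V$. Hence $df(x)$ is symmetric. Also $(df(x)u)_j=\sum_i\partial_i\mathscr D_jV(x)\#u_i$, where $(a\otimes b)\#u=aub$. This is the action of the Hessian, so the exponential bound is part of h-convexity.

*(F3).* Cut the matrices $b_j$ down to finite corners. This approximates a term of a power series, together with its directional derivative, boundedly and strongly by polynomials. So (F3) passes from polynomials to power series, and then to $f$.

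**Conclusion.** The given tuples $X^\alpha$ are $\alpha$-Gibbs, so Theorem B applies and gives part 1. Since $X^\beta\sim F_{\beta\alpha}(X^\alpha)$, we have
$$W^*(B,X^\beta)\cong W^*(B,F_{\beta\alpha}(X^\alpha))=W^*(B,X^\alpha).$$
If $V_1=c\sum X_i^2$, then (1) with $\xi=2cX$ determines the law by induction on the degree. By (N2), it is the law of $P/\sqrt{2c}$, with $P$ noise over $B$. This proves part 2.

For $B=\mathbb C$, the tuple $f(x)$ is a norm limit of polynomials in $x$. The last assertion of Theorem B then gives part 3. ∎

In the notation of [DGS, Theorem 1], we may take $\alpha_0=1$, and their functions $F_\alpha$ and $G_\alpha$ may be taken to be our $F_{0\alpha}$ and $F_{\alpha0}$. We do not claim that our maps coincide with the gradient-flow maps built in their proof, or that they satisfy the tensor-norm estimates obtained there. Neither property is part of that theorem.
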